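\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\Sig}{\Sigma}
\begin{document}

\title{A dcpo that is not determined by its compact saturated sets}
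\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A poset is $\Q_\sigma$-unique if it is determined up to isomorphism by the poset of compact
saturated subsets of its Scott space. Hou and Li, and then Giam, Ho and Liu, found several classes
of such posets, but no poset without this property seems to have been known. We construct, in ZFC,
two non-isomorphic dcpos whose posets of compact saturated sets are isomorphic. So the analogue of
the Ho--Zhao problem for compact saturated sets has a negative answer. In fact arbitrarily many
pointed dcpos can share one such poset. We also prove that a poset is $\Q_\sigma$-unique as soon as
it is countable or its Scott space is well-filtered, co-sober or locally compact. In particular all
sober dcpos and all complete lattices are $\Q_\sigma$-unique.
\end{abstract}

\maketitle

\section{Introduction}

For a poset $L$, let $\Q(L)$ be the set of nonempty compact saturated subsets of its Scott space
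$\Sig L$, ordered by reverse inclusion. The map $x\mapsto\up x$ embeds $L$ in $\Q(L)$, and one may
ask whether $L$ can be recovered from the order of $\Q(L)$ alone. Hou and Li
\cite[Definition~3.1]{HL25} call $L$ \emph{$\Q_\sigma$-unique} if $\Q(L)\cong\Q(M)$ implies
$L\cong M$ for every poset $M$. With Scott-closed sets in place of compact saturated sets, the
question whether every dcpo can be recovered is the Ho--Zhao problem \cite{HZ09}. Ho,
Goubault-Larrecq, Jung and Xi \cite{HGJX18} answered it negatively, and Chen and He \cite{CH26}
recently showed that recovery can fail even for a countable frame with a sober Scott space.

For compact saturated sets, all results so far are positive. Shen proved that two posets with weakly
well-filtered Scott spaces are isomorphic if their posets $\Q$ are; see
\cite[Lemmas~3.8 and~3.9]{HL25}. Hou and Li \cite{HL25} proved $\Q_\sigma$-uniqueness for
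quasicontinuous domains, and for posets whose Scott space is \emph{co-sober} in the sense of
Escard\'o, Lawson and Simpson \cite{ELS04} and which satisfy one of several further conditions, such
as weak well-filteredness. Giam, Ho and Liu \cite[Proposition~5.1]{GHL26} proved it for posets whose
Scott space is both locally compact and well-filtered, and deduced that co-sobriety is not necessary.
Is any hypothesis needed at all? We show that one is, even for dcpos.

\begin{theorem}\label{thm:main}
There are dcpos $P_0$ and $P_1$ such that $\Q(P_0)\cong\Q(P_1)$ but $P_0\not\cong P_1$.
\end{theorem}

As far as we know, these are the first posets, directed complete or not, that fail to be
$\Q_\sigma$-unique. From them we obtain arbitrarily large families of pairwise non-isomorphic pointed
dcpos with the same poset $\Q$ (Corollary~\ref{cor:many}).

Section~\ref{sec:consequences} also explains why no familiar dcpo could have served. Each of the
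hypotheses that were combined in the earlier results is sufficient on its own, and so is
countability.

\begin{theorem}\label{thm:unique}
Let $L$ be a poset that satisfies one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
  \item $\Sig L$ is weakly well-filtered;
  \item $\Sig L$ is co-sober;
  \item $\Sig L$ is locally compact;
  \item every member of $\Q(L)$ is the saturation of a countable set.
\end{enumerate}
Then, for every poset $M$, every order isomorphism $\Q(L)\to\Q(M)$ has the form $K\mapsto f[K]$ for
an order isomorphism $f\colon L\to M$. In particular $L$ is $\Q_\sigma$-unique.
\end{theorem}

Condition (a) holds for sober dcpos \cite[Chapter~8]{GL13} and for complete lattices \cite{XL17}, and
(d) holds for countable posets. So here compact saturated sets behave quite differently from closed
sets.

To prove Theorem~\ref{thm:main}, we build one poset from trees of two \emph{polarities} and obtain
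$P_\eps$ by keeping only the tree nodes of polarity $\eps$. A deleted node survives as a compact
saturated set that is not a union of two smaller ones and has no least element. As in
\cite{GHL26}, which starts from a space of van Douwen \cite{vD93}, such sets arise from almost
disjoint families and from sequences whose limits every compact superset must contain. We need a
whole tree of almost disjoint families, the base tree of Balcar, Pelant and Simon \cite{BPS80}
(Section~\ref{sec:seed}). The failure of well-filteredness comes from cofinite subspaces, as in
Johnstone's dcpo \cite{Joh81}, and the basic piece is iterated, as in \cite{HGJX18}. The plan is
described in \S\ref{ssec:idea}. Our dcpos are large, and we close by asking how small such a pair
can be (Question~\ref{q:size}).

\section{Preliminaries}\label{sec:prelim}

For dcpos and the Scott topology we refer to \cite{GL13}. Spaces are $T_0$, compactness includes no
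separation axiom, and the saturated sets are the upper sets of the specialization order. A set
$\up x$ is \emph{principal}. A nonempty compact saturated set is \emph{k-irreducible} if it is not a
union of two proper compact saturated subsets, and \emph{prime} if it lies in one of any two compact
saturated sets whose union includes it. Prime sets are k-irreducible. A space is \emph{co-sober} if
all its k-irreducible sets are principal. It is \emph{weakly well-filtered} if every nonempty open
set that includes the intersection of a filtered family of compact saturated sets includes one of
its members.

If $\V$ is an ultrafilter on a subset $Y$ of a space, we write $C\in\V$ for $C\cap Y\in\V$. Then
$\V$ converges to $x$ if and only if $x$ lies in every closed set $C\in\V$. A set $G$ is compact if
and only if every ultrafilter on $G$ converges to a point of $G$. Equivalently, $G$ meets the
intersection of every filtered family of closed sets that all meet $G$.

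We shall prescribe convergence by rules, and then realize the rules by directed suprema.

\begin{definition}\label{def:rule}
A \emph{rule} on a dcpo $X$ is a decreasing family $\xi=(K_\alpha)_{\alpha<\theta}$ of upper sets,
where $\theta$ is a limit ordinal, whose intersection is a principal set $\up y$. We call $y$ its
\emph{limit}. A set $C$ \emph{obeys} $\xi$ if $y\in C$ whenever $C$ meets every $K_\alpha$.
\end{definition}

Let $\Xi$ be a set of rules. The Scott-closed sets that obey all rules in $\Xi$ are the closed sets
of a topology on $X$, the \emph{$\Xi$-topology}. Every set $\dn x$ is closed in it, so its
specialization order is the order of $X$. We call $\Xi$ \emph{tame} if, in the $\Xi$-topology and for
every rule in $\Xi$, each $K_\alpha$ is compact and, for each limit ordinal $\gamma<\theta$, every
closed set that meets $K_\alpha$ for all $\alpha<\gamma$ meets $K_\gamma$.

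Let $P(X,\Xi)$ be $X$ together with a new chain $(a_{\xi,\alpha})_{\alpha<\theta}$ for each
$\xi\in\Xi$, where $a_{\xi,\alpha}\le x$ for $x\in X$ if and only if $x\in K_\alpha$. No element of
$X$ is below a new element, and distinct new chains are incomparable. This is a variant of a familiar
device; compare the staircases of Ji and Xu \cite[Section~6]{JX26}.

\begin{lemma}\label{lem:realize}
If $\Xi$ is tame, then $P=P(X,\Xi)$ is a dcpo. An upper set $H\subseteq P$ is compact in $\Sig P$ if
and only if $H\cap X$ is compact in the $\Xi$-topology and $H$ meets only finitely many of the new
chains.
\end{lemma}

\begin{proof}
Tameness, applied to the closed sets $\dn x$, gives $K_\gamma=\bigcap_{\alpha<\gamma}K_\alpha$ for
limit $\gamma<\theta$. So $a_{\xi,\gamma}=\sup_{\alpha<\gamma}a_{\xi,\alpha}$, and the whole chain
has the limit of $\xi$ as its supremum. A directed set that lies in no new chain has a cofinal subset
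in $X$. Thus $P$ is a dcpo. A Scott-closed subset of $P$ has a $\Xi$-closed trace on $X$.
Conversely, if $C$ is $\Xi$-closed, then $\dn_PC$ is Scott-closed, by tameness and because $C$ obeys
the rules. So $X$ with the $\Xi$-topology is a subspace of $\Sig P$.

If $H$ satisfies the two conditions, it is the union of $H\cap X$ and finitely many principal sets,
hence compact. Conversely, let $H$ be compact. For each new chain that meets $H$, let $a_\xi$ be its
least element in $H$. Every union of sets $\dn a_\xi$ is Scott-closed and meets $H$ only in the
corresponding elements $a_\xi$. So these elements form a closed discrete subspace of $H$, which is
finite.

Let $\mathcal C$ be a filtered family of $\Xi$-closed sets that meet $H\cap X$. Some $p\in H$ lies
in $\dn_PC$ for all $C\in\mathcal C$. If $p\in X$, then $p\in\bigcap\mathcal C$. Otherwise
$p=a_{\xi,\alpha}$, and every $C\in\mathcal C$ meets the compact set $K_\alpha\subseteq H\cap X$;
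hence so does $\bigcap\mathcal C$. Thus $H\cap X$ is compact.
\end{proof}

\section{The seed tree}\label{sec:seed}

Let $\cc$ be the cardinality of the continuum, viewed as a set of ordinals. A \emph{sequence} in
this section is a transfinite sequence of elements of $\cc$. We write $s\subseteq s'$ if $s$ is an
initial segment of $s'$, $s\wedge s'$ for the longest common initial segment, $s|\beta$ for the
initial segment of length $\beta$, and $s\cat s'$ for concatenation. A sequence is \emph{non-limit}
if its length is $0$ or a successor. Let $z$ be the sequence of $\omega$ zeros.

For a successor cardinal $\lambda>\cc$, let $\Sq_\lambda$ be the tree of all sequences of length at
most $\lambda$ that do not properly extend $z$. Its maximal elements are $z$ and the sequences of
length $\lambda$; the other elements are \emph{nodes}. The nodes $0^j$, $j\in\omega$, form the
\emph{spine}. The \emph{cone} of $a$ is $[a]=\{s\in\Sq_\lambda:a\subseteq s\}$.

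We give $\Sq_\lambda$ the coarse wedge topology \cite{Nyi97}, generated by the cones of non-limit
sequences and their complements. A neighbourhood base at $s$ consists of the sets
$[a]\setminus\bigcup_{i\in I}[s\cat i]$ with $a\subseteq s$ non-limit and $I$ finite. Every
ultrafilter on $\Sq_\lambda$ converges, namely to the union of the non-limit $a$ whose cones it
contains. We say that $(s_k)_{k\in\omega}$ is \emph{horizontal to} $s$ if $s_k\in[s\cat i_k]$ with
pairwise distinct $i_k$, and \emph{vertical to} $s$ if the sequences $s_k\wedge s$ increase strictly
and have union $s$. In both cases $s_k$ converges to $s$.

\begin{lemma}\label{lem:wedge}
Let $E\subseteq\Sq_\lambda$, and let $s\notin E$ lie in the closure of $E$. Then some $(s_k)$ in $E$
is horizontal or vertical to $s$; or the length of $s$ has uncountable cofinality and, for cofinally
many $\beta$ below it, some $(s_k)$ in $E$ is vertical to $s|\beta$.
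\end{lemma}

\begin{proof}
Suppose that $E$ meets only finitely many cones $[s\cat i]$. Then $E$ meets $[a]\setminus[s]$ for
every non-limit $a\subseteq s$. So $s$ has limit length, and the proper initial segments of the form
$s'\wedge s$, $s'\in E$, are cofinal in $s$. The assertion follows.
\end{proof}

We write $A\subseteq^*A'$, and say that $A'$ \emph{almost includes} $A$, if $A\setminus A'$ is
finite. The next result is the base tree theorem.

\begin{proposition}[{Balcar, Pelant and Simon \cite{BPS80}; see also \cite{BDH15}}]\label{prop:base}
There is a family $\T$ of infinite subsets of $\omega$ such that
\begin{enumerate}[label=\textup{(T\arabic*)},leftmargin=3.2em,nosep]
  \item $(\T,\supseteq^*)$ is a tree of height at most $\cc$ with root $\omega$, and incomparable
        members have finite intersection;
  \item every member has exactly $\cc$ immediate successors;
  \item\label{T3} every infinite subset of $\omega$ almost includes a member of $\T$.
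\end{enumerate}
\end{proposition}

(Versions of the theorem without a root give this one: restrict the tree to one of its members, and
identify that member with $\omega$.)

We assign to each $A\in\T$ an \emph{address} $\rho(A)$, a non-limit sequence. The address of $\omega$
is empty. For $A\ne\omega$, we take the union of the addresses of the strict predecessors of $A$ and
append one entry $i$, using distinct entries for distinct members with the same predecessors. For
the immediate successors of $\omega$ we use all $i\in\cc$. For the immediate successors of any other
member we use all $i\ne0$, and at limit levels we use some of the $i\ne0$. Then
$\rho(A)\subseteq\rho(A')$ if and only if $A'\subseteq^*A$, and every non-limit initial segment of an
address is an address.

A \emph{branch} is a maximal chain $b$ of $\T$; it has no last member. For a branch $b$ and a free
ultrafilter $\U$ on $\omega$ put
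\[
  u_b=\bigcup_{A\in b}\rho(A),\qquad u(\U)=\bigcup_{A\in\T\cap\U}\rho(A).
\]
Then $\rho(A)\subseteq u(\U)$ if and only if $A\in\U$, and $\rho(A)\subseteq u_b$ if and only if
$A\in b$. Every branch $b$ is included in some free $\U$, and then $u(\U)=u_b$. The sequence $u(\U)$
has length at most $\cc$, and only its first entry can be $0$. So $t\cat u(\U)$ is a node of
$\Sq_\lambda$ whenever $t$ is, and $t\cat u_b$ is a node off the spine.

\begin{lemma}\label{lem:seed}
The map $u$ has the following properties.
\begin{enumerate}[label=(\roman*)]
  \item For every sequence $r$, the set $\{\U:r\subseteq u(\U)\}$ is closed in
        $\beta\omega\setminus\omega$.
  \item The empty sequence and all sequences of length $1$ have the form $u(\U)$.
  \item Let $t$ be a node, $S\in\U$, $N$ a neighbourhood of $t\cat u(\U)$, and $F\subseteq\Sq_\lambda$
        finite. Then some $A\in\T\setminus\{\omega\}$ satisfies $A\subseteq^*S$ and
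        $[t\cat\rho(A)]\subseteq N\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For non-limit $r$ the set is empty or of the form $\{\U:A\in\U\}$. In general it is an
intersection of such sets.

(ii) These sequences are addresses. Finitely many immediate successors of $A\in\T$ never almost
cover $A$, so some free $\U$ contains $A$ and none of its immediate successors. Then
$u(\U)=\rho(A)$.

(iii) Put $s=t\cat u(\U)$. The set $N$ includes
$[t\cat\rho(A_0)]\setminus\bigcup_{i\in I}[s\cat i]$ for some $A_0\in\T\cap\U$ and some finite $I$.
Let $A_1,\dots,A_k$ be the members of $\T$ whose address is $u(\U)\cat i$ for some $i\in I$; they are
not in $\U$. By \ref{T3}, $(S\cap A_0)\setminus(A_1\cup\dots\cup A_k)$ almost includes some
$A'\in\T$. The immediate successors $A$ of $A'$ have pairwise disjoint cones $[t\cat\rho(A)]$. Choose
one whose cone contains no member of $F$ and no $s\cat i$ with $i\in I$. No such $s\cat i$ is an
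initial segment of $t\cat\rho(A)$ either, because $A$ is almost disjoint from $A_1,\dots,A_k$. So $A$
is as required.
\end{proof}

\section{The construction}\label{sec:construction}

\subsection{The idea}\label{ssec:idea}
\emph{The plan.} The two dcpos have the same maximal elements, called points. Each tree node $t$ is
present in exactly one of them. Where $t$ is absent, the points above $t$ must form a compact set.
Where $t$ is present, every compact saturated set that contains these points must contain $t$. Then a
compact saturated set can be translated from one dcpo to the other by exchanging nodes.

\emph{The obstacle.} An isomorphism between the posets $\Q$ respects convergent sequences (see the
proof of Theorem~\ref{thm:unique}(d)). So a difference between the two topologies has to be hidden in
the behaviour of ultrafilters.

\emph{The remedy.} Above each node $t$ we place countable sets of points, the columns. An
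ultrafilter $\U$ on a column converges to the node $t\cat u(\U)$ where that node is present, and to
points above it where it is absent. In the second case a compact set seems to need only one point
from each of the relevant cones. But we twist the limits of horizontal sequences so that one point
from each small cone forces all the points of a larger cone (Lemma~\ref{lem:stable}(iii)).

\emph{The price.} This convergence must come from directed sets that exist in only one of the two
dcpos, so their members must again be nodes. We use the spine of a new tree. The ultrafilter
converges, in both dcpos, to all points $w_j$ of a cofinite subspace, and $w_j$ lies above the $j$th
node of the spine. So it converges to the supremum of the spine where the spine is present. The new
tree has columns of its own, and the process is repeated.

\subsection{The blocks}
Put $\lambda_1=\cc^+$ and $\lambda_0=(2^{\lambda_1})^+$. Let $\Lambda=(\omega\times\omega)\cup\{o\}$,
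with a new element $o$, be the set of \emph{labels}, and split it into two infinite sets $\Lambda^0$
and $\Lambda^1$. Fix surjections $\pi_i\colon\Lambda\to\Lambda$, $i\in\cc$, such that
\begin{equation}\label{eq:twist}
  \text{for all $m\in\Lambda$ and $\delta\in\{0,1\}$, infinitely many $i\ne0$ satisfy }
  \pi_i[\Lambda^\delta]=\{m\}.
\end{equation}

We define pairwise disjoint sets, the \emph{blocks}, in $\omega$ generations. Each block $g$ has a
\emph{polarity} $\eps(g)\in\{0,1\}$ and its own copy $\Sq_g$ of $\Sq_{\lambda_{\eps(g)}}$. The first
generation is a single block $g_0$ of polarity $0$. Every block $g$ contains
\begin{itemize}[nosep]
  \item the nodes of $\Sq_g$, which have the polarity of $g$;
  \item a \emph{point} $(t,m)$, with \emph{base} $t$ and \emph{label} $m$, for each node $t$ and each
        $m\in\Lambda$;
  \item the sequences of length $\lambda_{\eps(g)}$ in $\Sq_g$, and also $z$ if $g=g_0$. These are
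        points too; each is its own base and has label $o$.
\end{itemize}
The base of a node is the node itself. We write $w_j$ for the point $(0^j,o)$ of a given block. For a
node $t$ and $n\in\omega$, the \emph{column} $O_{t,n}=\{(t,(n,k)):k\in\omega\}$ is identified with
$\omega$.

For each column $O_{t,n}$ of $g$, each branch $b$ and each $\eps\in\{0,1\}$, the next generation has
a block $h$ of polarity $\eps$, a \emph{child} of $g$ \emph{attached to $O_{t,n}$ along $b$}. Its
\emph{anchor} is the node $t\cat u_b$ of $g$, and its \emph{target} is
\[
  y_h=\begin{cases} t\cat u_b&\text{if }\eps=\eps(g),\\ (t\cat u_b,\,o)&\text{otherwise.}\end{cases}
\]
We identify $z\in\Sq_h$ with the element $y_h$ of $g$. Besides its nodes and points, $h$ contains
\emph{catchers} $e^j_r$, for $j\in\omega$ and $r\subsetneq u_b$. For fixed $j$ they form a
\emph{catcher chain}. It is convenient to write $e^j_{u_b}$ for the point $w_j$ of $h$.

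Every $s\in\Sq_g$ now denotes a node or a point. For $m\in\Lambda$ put $s[m]=(s,m)$ if it denotes a
node, and $s[m]=s$ if it denotes a point.

Let $R$ be the union of all blocks, with the order generated by
\[
  s\le s'\ \ (s\subseteq s'\text{ in }\Sq_g),\qquad t\le(t,m),\qquad
  e^j_r\le e^j_{r'}\ \ (r\subseteq r'\subseteq u_b).
\]
Anchors are off the spine, so the order is easy to describe. Points are maximal. Above a catcher lie
only the later members of its chain and $w_j$. Above a node $t$ of $g$ lie the nodes and points of
$g$ with base in $[t]$ and, if $t$ is on the spine and $g\ne g_0$, the elements above $y_g$. Let $B$
be the upper set of all points and catchers, and put
\[
  X_\eps=B\cup\{\text{nodes of polarity }\eps\}.
\]

\begin{lemma}\label{lem:order}
The poset $R$ has the following properties.
\begin{enumerate}[label=(\roman*)]
  \item $R$ is a dcpo, $X_0$ and $X_1$ are closed under directed suprema, and every directed set has
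        a cofinal subset inside one block.
  \item If $x\in g$, then $\dn x\setminus g$ consists of the spines of the children of $g$ whose
        target is below $x$.
  \item If $x\ne x'$ are nodes or points of $g$ with bases $s,s'$, then every common lower bound of
        $x$ and $x'$ is below $s\wedge s'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A directed set without a greatest element has a cofinal subset that is a chain of catchers or a
chain of nodes of one block. Its supremum is the element named by the union of the corresponding
sequences. For a spine this is the target (or the point $z$ of $g_0$), and a target that is a node
has the polarity of the spine. Part (ii) follows from the description of the order. In (iii), a
common lower bound is not a catcher or a point. So it is a node of $g$, or by (ii) it is below a
target that is below both $x$ and $x'$, and this target is a node of $g$.
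\end{proof}

\subsection{The rules}
For distinct points $x_k$, $k\in\omega$, and $y\in B$, we write $x_k\to y$ for the rule with
$K_k=\{x_i:i\ge k\}\cup\up y$, and call the $x_k$ its \emph{terms}. A lower set obeys it if and only
if it contains $y$ or only finitely many terms. Let $\Xi$ consist of the following rules, for every
block $g$. All terms are points of $g$.
\begin{enumerate}[leftmargin=2.8em]
  \item[(H)] Let the bases of the $x_k$ be horizontal to $s$, with the base of $x_k$ in
        $[s\cat i_k]$. The \emph{value} of $x_k$ is the image of its label under $\pi_{i_k}$. If all
        values equal $m$, then $x_k\to s[m]$. If they are pairwise distinct, then $x_k\to s[o]$.
  \item[(V)] Let the bases of the $x_k$ be vertical to $s$, and let no $x_k$ be one of the $w_j$. The
        \emph{value} of $x_k$ is its label, and the limit is defined as in (H).
  \item[($\Delta$)] If the $x_k$ lie in pairwise distinct columns of one node $s$, then
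        $x_k\to s[o]$.
  \item[(L)] If the length $\theta$ of $s\in\Sq_g$ has uncountable cofinality and $m\in\Lambda$, we
        take the rule $K_\alpha=\{(s|\beta)[m]:\alpha\le\beta\le\theta\}$. Its limit is $s[m]$, and
        its terms are the other points of $K_0$.
  \item[(W)] $w_k\to w_j$ for every $j$.
  \item[(E)] Let $h$ be attached to a column of $g$ along $b$, let $A\in b$, and let $x_k$ enumerate
        $A$ as a subset of that column. Then $x_k\to e^j_{\rho(A)}$, a catcher of $h$, for every $j$.
\end{enumerate}
All sets $K_\alpha$ lie in $B$, so $\Xi$ is a set of rules on both $X_0$ and $X_1$. From now on
$X_\eps$ carries the $\Xi$-topology.

\begin{lemma}\label{lem:tame}
$\Xi$ is tame on $X_0$ and on $X_1$.
\end{lemma}

\begin{proof}
For a rule $x_k\to y$, the sequence converges to $y$, so each $K_k$ is compact, and there is no limit
ordinal $\gamma<\omega$. For a rule (L), both requirements follow if the map
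$\beta\mapsto(s|\beta)[m]$ is continuous on the ordinal space $\theta+1$. Preimages of closed sets
are closed under suprema of uncountable cofinality by (L). They are closed under suprema of countable
cofinality by (V), because only finitely many $s|\beta$ lie on the spine.
\end{proof}

A subset of $R$ is \emph{stable} if its set of points obeys the rules (H), (V), ($\Delta$) and (L).
Closed subsets of $X_\eps$ are stable, and so are intersections of stable sets. We call $s\in\Sq_g$
\emph{full for $D$} if $s[m]\in D$ for all $m\in\Lambda$.

\begin{lemma}\label{lem:stable}
Let $D$ be stable, $g$ a block and $s\in\Sq_g$.
\begin{enumerate}[label=(\roman*)]
  \item Let $E$ be the set of bases of the points of $D\cap g$ other than the $w_j$. If $s$ is in the
        closure of $E$, then $s[m]\in D$ for some $m$.
  \item If $s$ is in the closure of the set of nodes of $g$ that are full for $D$, then $s$ is full
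        for $D$.
  \item Let $s$ be a node of $g$. If, for all $i,i'\ne0$, some point of $D\cap g$ has its base in
        $[s\cat i\cat i']$, then $s$ is full for $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $s\in E$, this is clear. Otherwise we apply Lemma~\ref{lem:wedge}. Given points whose bases
are horizontal or vertical to $s$, pass to a subsequence with constant or pairwise distinct values,
and use (H) or (V). In the remaining case this argument shows that, for cofinally many $\beta$, some
$(s|\beta)[m]$ lies in $D$. As $\Lambda$ is countable, one label $m$ occurs cofinally, and (L) gives
$s[m]\in D$.

(ii) Again we apply Lemma~\ref{lem:wedge}. Let full nodes $t_k$ be horizontal to $s$. As the maps
$\pi_i$ are surjective, for each $m$ there are points with bases $t_k$ and constant value $m$; so
$s[m]\in D$ by (H). Let full nodes $t_k$ be vertical to $s$. For $m\ne o$, (V) gives
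$(t_k,m)\to s[m]$. Then $s[o]\in D$ as well, by ($\Delta$) if $s$ denotes a node and trivially if it
denotes a point. In the remaining case $s|\beta$ is therefore full for cofinally many $\beta$, and
(L) applies.

(iii) Suppose that $(s,m)\notin D$. By \eqref{eq:twist} and (H), there is $i\ne0$ such that no point
of $D\cap g$ with base in $[s\cat i]$ has its label in $\Lambda^0$. In particular
$(s\cat i,m')\notin D$ for $m'\in\Lambda^0$. The same argument at the node $s\cat i$, with $m'$ and
$\Lambda^1$, gives $i'\ne0$ such that no point of $D\cap g$ with base in $[s\cat i\cat i']$ has its
label in $\Lambda^1$. So no point of $D\cap g$ has its base in this cone, a contradiction.
\end{proof}

Let $\U$ be a free ultrafilter on a column. We say that $e^j_r$ (possibly $w_j$) \emph{catches} $\U$
if it belongs to a block attached to that column and $r\subseteq u(\U)$. A set catches $\U$ if one
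of its elements does.

\begin{lemma}\label{lem:limits}
Let $\U$ be a free ultrafilter on a column $O_{t,n}$ of $g$, and put $s=t\cat u(\U)$. In $X_\eps$,
$\U$ converges to every element that catches it. Moreover, it converges to $s$ if $\eps=\eps(g)$, and
to $s[o]$ otherwise.
\end{lemma}

\begin{proof}
Let $C\in\U$ be closed, and let $e^j_r$ catch $\U$. Each non-limit initial segment of $r$ is the
address of some $A\in b\cap\U$, where $b$ is the branch along which the block of $e^j_r$ is attached.
By (E), $e^j_{\rho(A)}\in C$. The supremum of these catchers is $e^j_r$, so $e^j_r\in C$.

Now let $A\in\T$ be almost included in $C\cap O_{t,n}$, let $b\ni A$ be a branch, and let $h$ be the
child of polarity $\eps$ attached to $O_{t,n}$ along $b$. Every member of $b$ meets $C$ in an infinite
set. By (E), $C$ contains all catchers of $h$, hence all points $w_j$ of $h$. As $C$ is Scott-closed
and the spine of $h$ lies in $X_\eps$, the set $C$ contains this spine and its supremum $y_h$.

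If $\eps=\eps(g)$, then $y_h=t\cat u_b$, so $t\cat\rho(A)\in C$. By Lemma~\ref{lem:seed}(iii), for
each non-limit $a\subseteq s$ we can choose $A$ with $a\subseteq t\cat\rho(A)$. So $C$ contains all
these $a$, and their supremum $s$.

If $\eps\ne\eps(g)$, then $(t\cat u_b,o)\in C$ for every branch $b\ni A$. For $i,i'\ne0$ the sequence
$\rho(A)\cat i\cat i'$ is an address, hence an initial segment of such a $u_b$. By
Lemma~\ref{lem:stable}(iii), $t\cat\rho(A)$ is full for $C$. By Lemma~\ref{lem:seed}(iii), $s$ is in
the closure of these nodes, so $s$ is full for $C$ by Lemma~\ref{lem:stable}(ii).
\end{proof}

\subsection{The compact sets}
The next definition does not mention $\eps$. We show that it describes the compact saturated sets of
both spaces.

\begin{definition}\label{def:adm}
An upper set $D\subseteq B$ is \emph{admissible} if
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=3.2em,nosep]
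  \item\label{A1} $D$ meets only finitely many blocks and only finitely many catcher chains;
  \item\label{A2} $D$ is stable;
  \item\label{A3} if $\U$ is a free ultrafilter on a column $O_{t,n}$ and $D\in\U$, then $D$ catches
        $\U$ or $t\cat u(\U)$ is full for $D$.
\end{enumerate}
We put $G_\eps(D)=D\cup\{\text{nodes of polarity $\eps$ that are full for }D\}$.
\end{definition}

\begin{lemma}\label{lem:suff}
If $D$ is admissible, then $G=G_\eps(D)$ is compact and saturated in $X_\eps$.
\end{lemma}

\begin{proof}
\emph{Step 1: $G$ is an upper set.} Let $t$ be a full node of a block $g$. By \ref{A1} there is $n$
such that no block attached to $O_{t,n}$ meets $D$. By \ref{A3} and Lemma~\ref{lem:seed}(ii), every
$t\cat i$ is full. By induction on the length, with Lemma~\ref{lem:stable}(ii) at limit stages, every
$s\in[t]$ is full. If $z\in[t]$ denotes a node of the parent of $g$, this node is full, and we repeat
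the argument there. So all points above $t$ lie in $D$, and all nodes above $t$ are full.

\emph{Step 2: every free ultrafilter $\U$ on a set $\{(s,m):m\in\Lambda\}$ with $D\in\U$ has a limit
in $G$.} If $\U$ contains a column, this follows from \ref{A3} and Lemma~\ref{lem:limits}. Otherwise
every member of $\U$ meets infinitely many columns of $s$. By ($\Delta$), the point $(s,o)$ then lies
in $D$ and in every closed set $C\in\U$.

\emph{Step 3: $G$ is compact.} Let $\V$ be a free ultrafilter on $G$. By \ref{A1} it contains a block
$g$, and one of four cases occurs.

\emph{Case 1: $\V$ contains a catcher chain.} Then it converges to the least element of $G$ in that
chain.

\emph{Case 2: $\V$ contains the set of points $w_j$ of $g$.} By (W) it converges to all of them, and
some of them lie in $G$.

\emph{Case 3: $\V$ contains the set of nodes of $g$.} Let $s$ be its limit in $\Sq_g$. By
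Lemma~\ref{lem:stable}(ii), $s$ is full, so the element denoted by $s$ lies in $G$. A closed set
$C\in\V$ contains a node in $[a]$ for each non-limit $a\subseteq s$. So it contains all these $a$,
and their supremum $s$.

\emph{Case 4: $\V$ contains the set of points of $g$ other than the $w_j$.} Let $s\in\Sq_g$ be the
limit of the image of $\V$ under the base map. For each closed $C\in\V$,
Lemma~\ref{lem:stable}(i) applies to the stable set $C\cap D$. So the sets
$C\cap D\cap\{s[m]:m\in\Lambda\}$ are nonempty. They form a filter base, which extends to an
ultrafilter $\U$ on $\{s[m]:m\in\Lambda\}$. Every closed set in $\V$ belongs to $\U$, so every limit
of $\U$ is a limit of $\V$. Either $\U$ is principal at a point of $D$, or Step~2 applies.
\end{proof}

\begin{lemma}\label{lem:nec}
If $G$ is compact and saturated in $X_\eps$, then $D=G\cap B$ is admissible and $G=G_\eps(D)$.
\end{lemma}

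\begin{proof}
All lower sets are formed in $X_\eps$.

\emph{Step 1: $G$ meets only finitely many blocks and catcher chains.} Suppose that $x_k\in G$,
$k\in\omega$, lie in distinct blocks, and put $C_n=\bigcup_{k\ge n}\dn x_k$. By
Lemma~\ref{lem:order}(ii), each block meets at most two of the closed sets $\dn x_k$. Every directed
set has a cofinal subset in one block, and the terms of every rule lie in one block. So $C_n$ is
closed. Each $C_n$ meets $G$, but $\bigcap_nC_n=\emptyset$, which contradicts compactness. If the
$x_k$ are catchers in distinct chains, then $C_n$ is Scott-closed and contains no points, so it is
again closed, and we reach the same contradiction.

\emph{Step 2: $D$ is stable.} We use the following observation.
\begin{itemize}[leftmargin=2.2em]
\item[($\dagger$)] If every common lower bound of two distinct members of $Y$ is below $y$, then
$\dn(Y\cup\{y\})$ is Scott-closed.
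\end{itemize}
Indeed, let a directed subset contain some $p\not\le y$. Then $p$ is below exactly one $x\in Y$, and
all its members above $p$ are below the same $x$.

Consider a rule of type (H), (V), ($\Delta$) or (L) with limit $y=s[m]$, and suppose that $D$ meets
every $K_\alpha$. Put $Y_\alpha=K_\alpha\setminus\{y\}$. The bases of two distinct terms have their
meet below $s$. By Lemma~\ref{lem:order}(iii) and ($\dagger$), the sets $\dn K_\alpha$ are
Scott-closed, and their intersection is $\dn y$. So it suffices to show that they obey all rules:
then $G$ meets $\dn y$, and $y\in G$.

The points in $\dn K_\alpha$ are those of $K_\alpha$. Only finitely many of them are points $w_j$,
and only finitely many lie in any one column. So (W) and (E) are obeyed. Next, two rules of the types
(H), (V), ($\Delta$) with infinitely many common terms have the same limit. For, the common terms
determine the type and the sequence $s$: their bases are equal to $s$ for ($\Delta$); they are
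distinct with all pairwise meets equal to $s$ for (H); and their pairwise meets form an infinite chain
with union $s$ for (V). The values are then determined as well.

If the given rule has type (H), (V) or ($\Delta$), this finishes the proof, because a countable set
obeys every rule (L). Let it have type (L). Every infinite subset of $Y_\alpha$ includes the terms of
a rule (V) with a limit $(s|\beta)[m]\in K_\alpha$. So, by the previous paragraph, $\dn K_\alpha$
obeys (H), (V) and ($\Delta$). A rule (L) with cofinally many terms in $Y_\alpha$ is the rule for $m$
and some $s|\beta$ with $\beta>\alpha$, and its limit lies in $K_\alpha$.

\emph{Step 3: let $\eps(g)=\eps$. If a node $s$ of $g$ is in the closure in $\Sq_g$ of the set of
nodes in $G\cap g$, then $s\in G$.} Let nodes $t_k\in G\cap g$ be horizontal or vertical to $s$. By
Lemma~\ref{lem:order}(iii) and ($\dagger$), the sets $\dn(\{t_k:k\ge n\}\cup\{s\})$ are Scott-closed
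and have intersection $\dn s$. They contain no points, so they are closed. Hence $G$ meets $\dn s$,
and $s\in G$. In the remaining case of Lemma~\ref{lem:wedge}, this argument gives $s|\beta\in G$ for
some $\beta$, and again $s\in G$.

\emph{Step 4: let $\U$ be a free ultrafilter on a column $O_{t,n}$ of $g$, with $D\in\U$, that $D$
does not catch. Then $s=t\cat u(\U)$ is full for $D$, and $s\in G$ if $\eps(g)=\eps$.}
Only finitely many blocks attached to the column meet $D$. In each of them, the sequences $r$ with
$e^j_r\in D$ for some $j$ have a shortest member, if there are any. By Lemma~\ref{lem:seed}(i), the
ultrafilters caught by $D$ therefore form a closed set. Choose $S\in\U$ with $S\subseteq D$ such that
$D$ catches no ultrafilter containing $S$. Let $F\subseteq\Sq_g$ consist of $z$ and the anchors of
those children of $g$ that meet $G$ or have a descendant that meets $G$. By Step~1, $F$ is finite.

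\smallskip\noindent\textbf{Claim.} \emph{Let $A\in\T\setminus\{\omega\}$ with $A\subseteq^*S$, and
let the cone $Z=[t\cat\rho(A)]$ be disjoint from $F$. If $\eps(g)=\eps$, then $G$ contains a node in
$Z$. Otherwise $G$ contains a point of $g$ with base in $Z$.}
\smallskip

We regard $A$ as a subset of $O_{t,n}$. Let $E_A$ be the set of all $e^j_r$, in blocks attached to
$O_{t,n}$, such that $r$ is comparable with $\rho(A)$. Each of them catches an ultrafilter that
contains $A$, so $G\cap E_A=\emptyset$. If the block is attached along a branch $b\ni A$, then $E_A$
contains all its catchers and all its points $w_j$. Otherwise $E_A$ contains none of its points, and
meets each of its catcher chains in a principal initial segment. If a rule (E) has infinitely many
terms in $A$, then its limit lies in $E_A$, because two members of $\T$ with infinite intersection
are comparable.

In each of the two cases we find a set $C$, disjoint from $O_{t,n}$, such that $C\cup A'$ is closed
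for every $A'\subseteq A$. As $G$ meets every cofinite subset of $A$, compactness then shows that $G$
meets $C$.

\emph{Case 1: $\eps(g)=\eps$.} Let $J$ be the set of sequences in $\Sq_g$ that are comparable with
$t\cat\rho(A)$ and have length at most $\operatorname{length}(t)+\cc$. As $z\notin Z$, it consists of
nodes, and it is closed under initial segments and unions of chains. Put $C=\dn J\cup E_A$.

The set $C\cup A'$ is a lower set. Indeed, points in columns are not targets, so everything strictly
below a point of $A$ is below $t\in J$. Below a point $w_j\in E_A$ lie only catchers in $E_A$ and, if
its block has polarity $\eps$, spine nodes; these are below the target $t\cat u_b\in J$. The set is
Scott-closed, by the properties of $J$ and $E_A$, and because a spine that meets $\dn J$ from a child
of $g$ has its target in $J$. Its points lie in the column $O_{t,n}$ or are points $w_j$ of children
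of $g$. So it contains only finitely many terms of any rule (H), (V), ($\Delta$) or (L). It obeys (W)
and (E) by the properties of $E_A$.

Hence $G$ meets $\dn J$, and so it meets $J$. Every member of $J$ lies in $Z$ or below
$t\cat\rho(A)$, so $G$ contains a node in $Z$.

\emph{Case 2: $\eps(g)\ne\eps$.} Let $Z^*$ be the set of points of $g$ with base in $Z$. Let $H$ be
the union of the children of $g$ with anchor in $Z$ and of all their descendants. By the choice of
$F$, $G\cap H=\emptyset$. Put $C=Z^*\cup E_A\cup(H\cap X_\eps)$. Note that the points $w_j\in E_A$ lie
in $H$.

The nodes of $g$ are absent from $X_\eps$, and the children of $g$ of polarity $\eps$ have points
with label $o$ as their targets. With Lemma~\ref{lem:order}(ii), it follows that $C\cup A'$ is a lower
set. For every block $h\subseteq H$, all points $y_h[m]$ lie in $C$, and so does $y_h$ if $h$ has
polarity $\eps$. So $C\cup A'$ is Scott-closed, and it obeys all rules with terms in $H$. Its only
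points outside $H$ are those of $Z^*\cup A'$, so it remains to consider rules with terms in $g$.

A rule (H), (V), ($\Delta$) or (L) has at most one term in $A$. If infinitely many of its terms (for
(L), cofinally many) lie in $Z^*$, then so does its limit, because $Z$ is closed in $\Sq_g$ and
$z\notin Z$. As $z\notin Z$, the cone $Z$ also misses the spine, so (W) is obeyed. The rules (E) for
$O_{t,n}$ are obeyed by the properties of $E_A$. Those for columns of nodes in $Z$ have their limits
in $H$, and the other columns of $g$ miss $C\cup A'$.

Hence $G$ meets $C$, and so it meets $Z^*$. This proves the claim.

\smallskip
Now let $N$ be a neighbourhood of $s$ in $\Sq_g$. Lemma~\ref{lem:seed}(iii) gives $A$ as in the claim
with $Z\subseteq N$. If $\eps(g)=\eps$, then $G$ contains a node in $N$. As $N$ is arbitrary, $s\in G$
by Step~3, and $s$ is full because $G$ is an upper set. If $\eps(g)\ne\eps$, we apply the claim to the
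members of $\T$ with addresses $\rho(A)\cat i\cat i'$, where $i,i'\ne0$. By Step~2 and
Lemma~\ref{lem:stable}(iii), the node $t\cat\rho(A)\in N$ is full for $D$. So $s$ is full by
Lemma~\ref{lem:stable}(ii).

\emph{Step 5: conclusion.} By Steps~1, 2 and~4, $D$ is admissible. Every node in $G$ is full for $D$,
as $G$ is an upper set. Conversely, let $t$ be a full node of polarity $\eps$. Choose $n$ such that no
block attached to $O_{t,n}$ meets $G$, and a free ultrafilter $\U$ on $O_{t,n}$ such that $u(\U)$ is
empty (Lemma~\ref{lem:seed}(ii)). Step~4 gives $t\in G$. So $G=G_\eps(D)$.
\end{proof}

\subsection{The two dcpos}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $P_\eps=P(X_\eps,\Xi)$. By Lemmas~\ref{lem:realize} and~\ref{lem:tame}, this is a dcpo. Let $B'$
be $B$ together with the new chains $(a_{\xi,\alpha})$. As all sets $K_\alpha$ lie in $B$, the poset
$B'$ is an upper set of both $P_0$ and $P_1$, with the same order.

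Let $\mathcal D$ be the family of nonempty upper sets $H'\subseteq B'$ that meet only finitely many
new chains and for which $H'\cap B$ is admissible. By Lemmas~\ref{lem:realize}, \ref{lem:suff}
and~\ref{lem:nec}, the maps
\[
  H\mapsto H\cap B',\qquad H'\mapsto H'\cup G_\eps(H'\cap B)
\]
are mutually inverse bijections between $\Q(P_\eps)$ and $\mathcal D$. Both preserve inclusion. As
$\mathcal D$ does not depend on $\eps$, we get $\Q(P_0)\cong\Q(P_1)$.

In $P_0$, the root of the block $g_0$ lies below $2^{\lambda_0}$ points. In $P_1$, no element $x$ has
$|\up x|>\lambda_0$. This is clear for points and catchers, and for the new chains, as all rules have
length at most $\lambda_0$ and $|K_\alpha|\le\lambda_0$. Above a node of polarity $1$ lie only nodes
and points of at most two blocks of polarity $1$, and at most one further point. Such a block has at
most $\cc^{\lambda_1}=2^{\lambda_1}<\lambda_0$ nodes and points. Hence $P_0\not\cong P_1$.
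\end{proof}

\section{Consequences and remarks}\label{sec:consequences}

\subsection{Many dcpos with the same compact saturated sets}

\begin{corollary}\label{cor:many}
For every cardinal $\kappa$ there are $\kappa$ pairwise non-isomorphic dcpos with a least element
whose posets $\Q$ are all isomorphic.
\end{corollary}

\begin{proof}
Choose $\mu$ such that there are at least $\kappa$ cardinals $\nu$ with $|P_0|<\nu\le\mu$. For each
of them, let $L_\nu$ be the disjoint sum of $\nu$ copies of $P_0$ and $\mu$ copies of $P_1$, with a
least element added. The summands are disjoint Scott-open sets. So the members of $\Q(L_\nu)$ are
$L_\nu$ itself and the nonempty finite unions of compact saturated subsets of summands. There are
$\mu$ summands, so by Theorem~\ref{thm:main} the posets $\Q(L_\nu)$ are isomorphic. On the other hand,
exactly $\nu$ elements $x\in L_\nu$ have $|\up x|>\lambda_0$.
\end{proof}

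\subsection{Posets that are determined}
Let $L$ and $M$ be posets, and let $F\colon\Q(L)\to\Q(M)$ be an order isomorphism. Binary meets in
these posets are unions, so $F$ preserves finite unions and prime sets. We need two further facts
about a nonempty family $\mathcal K\subseteq\Q(L)$ and a set $K\in\Q(L)$.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3.2em]
  \item\label{F1} If $K=\bigcap\mathcal K$, then $F(K)=\bigcap F[\mathcal K]$.
  \item\label{F2} If $K=\bigcup\mathcal K$ and $V=\bigcup F[\mathcal K]$ is compact, then $F(K)=V$.
\end{enumerate}
For \ref{F1}, a point $p$ of $\bigcap F[\mathcal K]$ satisfies $F^{-1}(\up p)\subseteq K$, so
$p\in F(K)$; the other inclusion is clear. For \ref{F2}, note that $V\subseteq F(K)$ and
$K\subseteq F^{-1}(V)$.

The earlier proofs in \cite{HL25,GHL26} match the principal sets in both directions. The key point
here is that one direction is enough.

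\begin{lemma}\label{lem:oneway}
If $F$ or $F^{-1}$ maps all principal sets to principal sets, then there is an order isomorphism
$f\colon L\to M$ with $F(K)=f[K]$ for all $K\in\Q(L)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $F(\up x)=\up f(x)$ for all $x\in L$. Then $f$ is an order embedding.
If a directed set $E$ has supremum $x$, then $\up x=\bigcap_{e\in E}\up e$, so $f(x)=\sup f[E]$ by
\ref{F1}. Thus $f$ is Scott-continuous. For $K\in\Q(L)$ the set
$\bigcup_{x\in K}F(\up x)=\up f[K]$ is therefore compact, and it equals $F(K)$ by \ref{F2}. Given
$m\in M$, take $K=F^{-1}(\up m)$. Then $\up m=\up f[K]$, so $m\in f[K]$. Hence $f$ is onto, and
$F(K)=\up f[K]=f[K]$ for all $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
In each case we verify the hypothesis of Lemma~\ref{lem:oneway}.

(a) The compactness argument is that of \cite[Lemma~5.2(ii)]{GHL26}. For a nonempty open set
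$O\subseteq L$, the set $O'=\{m\in M:F^{-1}(\up m)\subseteq O\}$ is Scott-open, by \ref{F1} for
$F^{-1}$ and weak well-filteredness. Let $x\in L$, $K=F(\up x)$ and
$V=\bigcup_{m\in K}F^{-1}(\up m)$. If a directed family of nonempty open sets $O$ covers $V$, then
the directed family of the sets $O'$ covers $K$. So one $O'$ includes $K$, and $O$ includes $V$. Thus
$V$ is compact, and $V=\up x$ by \ref{F2}. So $x\in F^{-1}(\up m)\subseteq\up x$ for some $m$, and
$F(\up x)=\up m$.

(b), (c) For $m\in M$ the set $F^{-1}(\up m)$ is prime. In a co-sober space prime sets are principal
by definition, and in a locally compact space they are principal by \cite[Lemma~2.2]{GHL26}.

(d) Let $m\in M$, and write $F^{-1}(\up m)=\up Y$ with $Y$ countable; then $Y$ is compact. It suffices
to show that $V=\bigcup_{x\in Y}F(\up x)$ is compact. For then $V=\up m$ by \ref{F2}, and
$F(\up x)=\up m$ for some $x\in Y$.

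As a countable union of compact sets, $V$ is Lindel\"of. So it is enough to show that every sequence
$(v_n)$ in $V$ has a subsequence inside a compact subset of $V$. Choose $x_n\in Y$ with
$v_n\in F(\up x_n)$. Some subsequence of $(x_n)$ converges in $Y$. Otherwise we could enumerate $Y$
and choose, one after the other, a neighbourhood of each point and a subsequence of the previous
subsequence that avoids it; finitely many of these neighbourhoods would cover $Y$, which is absurd.
So we may assume that $x_n$ converges to $x\in Y$.

The sets $L_k=\up x\cup\bigcup_{n\ge k}\up x_n$ are compact and saturated. Their intersection is
$\up x$, because a closed set $\dn y$ that contains infinitely many $x_n$ contains $x$. For every $k$
we have $F(L_0)=F(L_k)\cup\bigcup_{n<k}F(\up x_n)$, and $\bigcap_kF(L_k)=F(\up x)$ by \ref{F1}. Hence
the compact set $F(L_0)$ is included in $V$, and it contains every $v_n$.
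\end{proof}

\begin{remark}\label{rem:final}
\textup{(a)} \emph{Co-sobriety is sufficient but not necessary.} Hou and Li asked whether
$\Q_\sigma$-uniqueness requires co-sobriety, and Giam, Ho and Liu \cite[Corollary~5.3]{GHL26} showed
that it does not. Theorem~\ref{thm:unique}(b) gives the converse implication, with no further
hypothesis.

\textup{(b)} \emph{Two polarities are unavoidable.} By Lemma~\ref{lem:oneway}, an isomorphism
$\Q(L)\cong\Q(M)$ between non-isomorphic posets must send some principal set to a non-principal one
in each direction. In our example, if $t$ is a node of $P_\eps$, then $\up t$ corresponds to the set
of points above $t$, an infinite antichain that is prime in $\Q(P_{1-\eps})$. By
Theorem~\ref{thm:unique}, neither $\Sig P_0$ nor $\Sig P_1$ is weakly well-filtered, co-sober or
locally compact.
\end{remark}

Theorem~\ref{thm:unique}(d) rules out countable examples, while $P_0$ and $P_1$ are much larger than
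the continuum.

\begin{question}\label{q:size}
What is the least cardinality of a dcpo that is not $\Q_\sigma$-unique? Is every dcpo with a
first-countable Scott space $\Q_\sigma$-unique?
\end{question}

\begin{thebibliography}{99}
\bibitem{BDH15} B.~Balcar, M.~Doucha, M.~Hru\v{s}\'ak, \emph{Base tree property}, Order \textbf{32}
  (2015), 69--81; arXiv:1211.3350.
\bibitem{BPS80} B.~Balcar, J.~Pelant, P.~Simon, \emph{The space of ultrafilters on $N$ covered by
  nowhere dense sets}, Fund.\ Math.\ \textbf{110} (1980), 11--24.
\bibitem{CH26} Y.~Chen, X.~He, \emph{$C_\sigma$-unique dcpos: intrinsic characterizations and
  counterexamples}, preprint, arXiv:2609.40191, 2026.
\bibitem{ELS04} M.~Escard\'o, J.~Lawson, A.~Simpson, \emph{Comparing Cartesian closed categories of
  (core) compactly generated spaces}, Topology Appl.\ \textbf{143} (2004), 105--145.
\bibitem{GHL26} K.~K.~Giam, W.~K.~Ho, B.~Liu, \emph{An algebraic dcpo whose Scott space is not
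  co-sober}, preprint, arXiv:2611.40321, 2026.
\bibitem{GL13} J.~Goubault-Larrecq, \emph{Non-Hausdorff topology and domain theory}, New
  Mathematical Monographs, vol.~22, Cambridge University Press, Cambridge, 2013.
\bibitem{HGJX18} W.~K.~Ho, J.~Goubault-Larrecq, A.~Jung, X.~Xi, \emph{The Ho--Zhao problem}, Log.\
  Methods Comput.\ Sci.\ \textbf{14} (2018), no.~1, paper~7.
\bibitem{HZ09} W.~K.~Ho, D.~Zhao, \emph{Lattices of Scott-closed sets}, Comment.\ Math.\ Univ.\
  Carolin.\ \textbf{50} (2009), 297--314.
\bibitem{HL25} H.~Hou, Q.~Li, \emph{Posets uniquely determined by its Scott compact saturated
  subsets}, preprint, arXiv:2503.02602, 2025.
\bibitem{JX26} W.~Ji, X.~Xu, \emph{A co-sober Alexandrov space whose Scott power space is not
  co-sober}, preprint, arXiv:2611.01516, 2026.
\bibitem{Joh81} P.~T.~Johnstone, \emph{Scott is not always sober}, Continuous lattices, Lecture Notes
  in Math., vol.~871, Springer, Berlin, 1981, pp.~282--283.
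\bibitem{Nyi97} P.~J.~Nyikos, \emph{Various topologies on trees}, Proceedings of the Tennessee
  Topology Conference, World Scientific, 1997, pp.~167--198.
\bibitem{vD93} E.~K.~van Douwen, \emph{An anti-Hausdorff Fr\'echet space in which convergent
  sequences have unique limits}, Topology Appl.\ \textbf{51} (1993), 147--158.
\bibitem{XL17} X.~Xi, J.~Lawson, \emph{On well-filtered spaces and ordered sets}, Topology Appl.\
  \textbf{228} (2017), 139--144.
\end{thebibliography}
\end{document}
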